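# Finite-memory determined languages: turning strategies back into automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a game on a graph with an $\omega$-regular objective, the winner has a strategy with finite memory. We prove the converse: a language over a finite alphabet that has this property on all game graphs is $\omega$-regular.

This was known for prefix-independent languages and positional strategies (Colcombet and Niwiński), and for memories that see only the letters of the play (Bouyer, Randour and Vandenhove). Our theorem puts no restriction on how the memory is updated. It holds even if the winner is only asked to use finitely many edges at each vertex.

We then make the converse quantitative. If a language has $r$ residuals and the two players need memory $k$ and $\ell$, then its smallest deterministic parity automaton has between $\max(r,k,\ell)$ and $rk\ell$ states. For a prefix-independent Eve-positional language, this number is therefore exactly the memory of the opponent.

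## 1 Introduction

### 1.1 Context

Two players, Eve and Adam, build an infinite path in a graph whose edges carry letters. Each vertex has an owner, who selects the next edge, and Eve wins if the resulting word lies in a language $L$. In reactive synthesis, a winning strategy for Eve is a correct controller, and one wants it to be a finite-state machine.

**$\omega$-regular languages.** If $L$ is $\omega$-regular, then in every game, finite or infinite, one player has a winning strategy with finite memory [4, 16]. The reason is that a deterministic parity automaton for $L$ can serve as the memory, since parity games are positionally determined [14, 25].

**Finite-memory determinacy.** It is natural to ask whether automata are the only source of this property. A finite-memory strategy does not look like an automaton for $L$. It belongs to one game, it serves one player, and its memory reads the edges of that game, so two plays with the same label may reach different memory states. We show that an automaton can nevertheless be recovered, and that it need not be much larger than the strategies.

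### 1.2 Contributions

1. We prove that the finite-memory determined languages are exactly the $\omega$-regular languages (Theorem 4).
2. We prove that a language for which Eve needs memory $k$ and Adam needs memory $\ell$ has a deterministic parity automaton with at most $k\ell$ states per residual (Theorem 5). The product $k\ell$ is optimal (Proposition 19).
3. We deduce that, for every prefix-independent Eve-positional $\omega$-regular language, the least size of a deterministic parity automaton equals the memory of Adam (Corollary 6).

The first result needs much less than finite memory. It suffices that the winner can always restrict themselves to finitely many edges at each vertex, however they choose among these edges. The proof uses games in which one player offers a set of words from an ultrafilter and the other picks a word in it. For Borel languages, countable games are enough.

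The second result plays the role of a Myhill–Nerode theorem for parity automata. Over infinite words, residuals alone say little about the size of automata, since a prefix-independent language has only one. The two memories are the missing parameters. In particular, every lower bound on deterministic parity automata can be obtained, up to a cube root, by counting residuals or by exhibiting a game.

### 1.3 Related works

**From strategies to automata.** Colcombet and Niwiński [10] showed that a prefix-independent language that is positional for both players on all graphs is a parity language. Casares and Ohlmann [6] characterised bipositional languages without assuming prefix-independence. The closest result to ours concerns *chromatic* memories, whose updates depend only on the letter just read.

**Theorem 1** (Bouyer, Randour, Vandenhove [3]). *A language is $\omega$-regular if and only if some finite chromatic memory allows both players to play optimally in all games.*

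Their automaton is built on the product of the chromatic memory with the automaton of residuals. This construction is not available when the memory reads edges, and to our knowledge the general case was open.

**General and chromatic memory.** Kopczyński [20] asked whether the two kinds of memory have the same cost. Casares [5] showed that the gap is unbounded, and Kozachinskiy [21] gave a language with memory $2$ and unbounded chromatic memory over finite games. These separations concern one player, and they prevent a player-by-player reduction to Theorem 1. The memory of one player has been characterised for Muller languages [12], for safety languages [9], through universal graphs [7], and through $\varepsilon$-complete automata [8]. We use the last characterisation for Theorem 5.

**Size of deterministic automata.** Colcombet and Zdanowski [11] proved lower bounds for determinization by building games that require a large memory. Idir [17] represented the Eve-positional $\omega$-regular languages by ordered Büchi automata and gave a factorial determinization procedure. He used such a game to argue its optimality over sufficiently complete alphabets. That work is our starting point: Corollary 6 shows that, for prefix-independent Eve-positional languages, this method gives the exact size over every alphabet.

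A product bound similar to ours is known when both a language and its complement have history-deterministic automata [2]. That assumption is stronger, since such an automaton provides a memory.

### 1.4 Layout of the article

Section 2 fixes the definitions. Section 3 introduces set games, states the results and discusses their hypotheses. Section 4 proves the characterisation of $\omega$-regularity. Section 5 constructs the small automaton and shows that the bound is optimal.

## 2 General definitions

### 2.1 Basic notations

We work in ZFC. Throughout, $\Pi$ is a finite alphabet, $L\subseteq\Pi^\omega$ is a language, and $\overline L$ is its complement. We write $\Pi^{\geq2}$ for the finite words of length at least $2$, and $w[i,j)$ for the factor of $w$ on positions $i,\dots,j-1$.

We set $\chi(w)=1$ if $w\in L$, and $\chi(w)=0$ otherwise. A set of infinite words is *homogeneous* if $\chi$ is constant on it. The *residuals* of $L$ are the languages $u^{-1}L=\{w\mid uw\in L\}$ for $u\in\Pi^*$, and $\mathrm{res}(L)$ is their number. The language is *prefix-independent* if $\mathrm{res}(L)=1$.

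### 2.2 Games and strategies

A *game* is a directed graph of any cardinality, with edges labelled in $\Pi$, an initial vertex, and a partition of the vertices between Eve and Adam. Every vertex has an outgoing edge. A *play* is an infinite path from the initial vertex. For the objective $L$, Eve wins the play if its label is in $L$, and Adam wins it otherwise. An edge labelled by a non-empty word stands for a path through fresh vertices of out-degree one.

A *strategy* of a player selects an edge after each finite path from the initial vertex to a vertex of that player. It is *winning* if that player wins all plays consistent with it.

A strategy has *memory* $M$ if it is given by an initial state in $M$, an update function $M\times E\to M$, and a choice of edge depending only on the current vertex and memory state. Here $E$ is the set of edges. A strategy is *narrow* if, at each vertex of its owner, the plays consistent with it use only finitely many outgoing edges in total. Every finite-memory strategy is narrow.

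The language $L$ is *finite-memory determined* if, in every game with objective $L$, one of the players has a winning strategy with finite memory. The memory may depend on the game. We define *narrowly determined* in the same way. Both properties pass from $L$ to $\overline L$, by exchanging the owners of the vertices.

To count memory states, we follow [8] and also allow edges with a label $\varepsilon\notin\Pi$. Eve then wins a play if erasing $\varepsilon$ from its label leaves an infinite word of $L$. The memory state may not change along an $\varepsilon$-edge. We let $\mathrm{mem}(L)$ be the least $k$ such that, whenever Eve wins such a game, she wins it with $k$ memory states. It is $\infty$ if there is no such integer. The memory of Adam is $\mathrm{mem}(\overline L)$.

We call $L$ *Eve-positional* if $\mathrm{mem}(L)=1$. For $\omega$-regular languages, this agrees with the definition in [17], by [6, 8]. Games have no $\varepsilon$-edges except when we discuss $\mathrm{mem}$.

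### 2.3 Parity automata

Our automata are finite, and their transitions $p\xrightarrow{a:c}q$ carry a letter $a$ and an integer *priority* $c$. A run from the initial state is accepting if the least priority occurring infinitely often is even. Deterministic automata are complete. An automaton with $\varepsilon$-transitions recognises the labels of its accepting runs, with $\varepsilon$ erased.

A language is *$\omega$-regular* if some deterministic parity automaton recognises it. Equivalently, it is a finite union of sets $PQ^\omega$ with $P,Q\subseteq\Pi^+$ regular. We write $\mathrm{size}(L)$ for the least number of states of a deterministic parity automaton for $L$.

In Section 5 we use the implication (v)$\Rightarrow$(ii) of the main characterisation in [8], in the following special case.

**Theorem 2** (Casares, Ohlmann [8]). *Let $\mathcal A$ be a deterministic parity automaton for $L$ with priorities in $[0,d-1]$, where $d$ is even, and let $\mathrm{mem}(L)\leq k$. Then $L$ is recognised by a parity automaton $\mathcal B$ with $\varepsilon$-transitions such that:*

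1. *its states are pairs $(q,m)$, with $q$ a state of $\mathcal A$ and $1\leq m\leq k$, and its initial state lies over that of $\mathcal A$;*
2. *for each state $(q,m)$, every transition $q\xrightarrow{a:c}q'$ of $\mathcal A$ lifts to some transition $(q,m)\xrightarrow{a:c}(q',m')$;*
3. *for each even $y\in[0,d-1]$ and all distinct states $p,p'$ with the same second component, $p\xrightarrow{\varepsilon:y}p'$ or $p'\xrightarrow{\varepsilon:y+1}p$.*

## 3 Set games and overview of the contributions

### 3.1 Set games

Let $u\in\Pi^*$ and $a,b\in\Pi$. Let $\mathcal X$ and $\mathcal Y$ be non-empty families of non-empty subsets of $a\Pi^+$ and $b\Pi^+$ respectively, each closed under binary intersection.

The *set game* $G(u,\mathcal X,\mathcal Y)$ first produces $u$ and then repeats the following round. Eve offers a set $X\in\mathcal X$ and Adam picks a word $x\in X$. Then Eve offers $Y\in\mathcal Y$ and Adam picks $y\in Y$. The round produces $xy$.

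Formally, a path labelled $u$ leads from the initial vertex to a vertex $p$. Eve owns $p$ and a second vertex $q$. Adam owns a vertex $p_X$ for each $X\in\mathcal X$ and a vertex $q_Y$ for each $Y\in\mathcal Y$. The edges are
$$p\xrightarrow{a}p_X,\qquad p_X\xrightarrow{x'}q\ \text{ for } ax'\in X,\qquad q\xrightarrow{b}q_Y,\qquad q_Y\xrightarrow{y'}p\ \text{ for } by'\in Y.$$
The common first letters are what allows Eve to move without $\varepsilon$-edges.

**Lemma 3.** *If Eve has a narrow winning strategy in $G(u,\mathcal X,\mathcal Y)$ for the objective $L$, then $u(XY)^\omega\subseteq L$ for some $X\in\mathcal X$ and $Y\in\mathcal Y$.*

*Proof.* Let $X$ and $Y$ be the intersections of the finitely many sets that she offers at $p$ and at $q$. Against this strategy, Adam can produce every word of $u(XY)^\omega$. ∎

### 3.2 Examples

Let $L$ consist of the words over $\{a,b\}$ that contain $a^n$ for every $n$. Let both families consist of the sets $\{a^ib\mid i\geq n\}$ for $n\geq1$. Eve wins by letting $n$ grow. If she offers only finitely many sets, Adam repeats one word forever and wins.

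Now suppose we only know that $(a^ib^j)^\omega\in L$ exactly when $i=j$. Fix a non-principal ultrafilter on $\{2,3,\dots\}$, and let Eve offer the sets $\{a^i\mid i\in H\}$ and $\{b^j\mid j\in H'\}$, with $H,H'$ in the ultrafilter. Since $H\cap H'$ is infinite, no set $(XY)^\omega$ is homogeneous. So Eve has no narrow winning strategy, either for $L$ or for $\overline L$.

We will see that, if this game is determined, she does win it for one of these two objectives. Hence $L$ is not finite-memory determined, whichever non-periodic words it contains.

### 3.3 Finite-memory determined languages are the $\omega$-regular languages

**Theorem 4.** *For every language $L\subseteq\Pi^\omega$, the following conditions are equivalent:*

1. *$L$ is $\omega$-regular;*
2. *$L$ is finite-memory determined;*
3. *$L$ is narrowly determined;*
4. *$L$ is Borel and finite-memory determined over countable games.*

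The second example contains the main idea. For any two ultrafilters on words, a set game provides a homogeneous set $u(XY)^\omega$ with $X$ in the first and $Y$ in the second. By compactness, finitely many such rectangles $X\times Y$ cover all pairs of words. The language can then distinguish only finitely many kinds of factors.

### 3.4 From memory to small parity automata

The compactness argument gives no bound on the automaton. We obtain one by merging states afterwards.

**Theorem 5.** *Let $L\subseteq\Pi^\omega$ be any language such that $\mathrm{mem}(L)$ and $\mathrm{mem}(\overline L)$ are finite. Then $L$ is $\omega$-regular, and*
$$\max\big(\mathrm{res}(L),\mathrm{mem}(L),\mathrm{mem}(\overline L)\big)\ \leq\ \mathrm{size}(L)\ \leq\ \mathrm{res}(L)\cdot\mathrm{mem}(L)\cdot\mathrm{mem}(\overline L).$$

Through Theorem 2, the memory of Eve orders the states of an automaton at each even priority, and the memory of Adam orders them at each odd priority. We interleave the two families of orders. A move to a least state can then be given a priority that is safe for both players, so only least states need to be kept.

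Taking $\mathrm{res}(L)=1$ gives two consequences.

**Corollary 6.** *If an $\omega$-regular language $L$ is prefix-independent and Eve-positional, then $\mathrm{size}(L)=\mathrm{mem}(\overline L)$.*

**Corollary 7.** *If $L$ is prefix-independent, $\mathrm{mem}(L)\leq k$ and $\mathrm{mem}(\overline L)\leq\ell$, then a single chromatic memory with at most $k\ell$ states suffices for both players in all games.*

### 3.5 Discussion

Theorem 4 needs infinite games, since mean-payoff games on finite graphs are positional for both players [13]. It also needs both players, since Eve-positional languages can be far from $\omega$-regular, and even $\mathbf\Sigma^0_4$-complete [24].

The upper bound in Theorem 5 needs memory to be measured with $\varepsilon$-edges. The language of eventually constant words is Eve-positional and has size $|\Pi|$, whereas two memory states suffice for Adam in games without $\varepsilon$-edges [5].

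Theorem 1 holds as soon as its hypothesis holds in one-player games [3]. Our proof uses two-player games, and we leave open whether the same lift holds for general memory.

## 4 Finite-memory determinacy implies $\omega$-regularity

Condition 1 of Theorem 4 implies conditions 2 and 4 by the classical results recalled in Section 1.1, together with the fact that $\omega$-regular languages are Borel. Condition 2 implies condition 3. This section derives condition 1 from each of conditions 3 and 4.

### 4.1 A criterion for $\omega$-regularity

The *rows* of a map $f:I\times J\to\{0,1\}$ are the maps $f(x,\cdot)$ for $x\in I$. The next lemma is Büchi's Ramsey argument applied to Arnold's congruence [1].

**Lemma 8.** *The language $L$ is $\omega$-regular if it satisfies the following conditions.*

- **(R1)** *It has finitely many residuals.*
- **(R2)** *For each $u\in\Pi^*$, the map $f_u(x,y)=\chi(u(xy)^\omega)$ on $\Pi^{\geq2}\times\Pi^{\geq2}$ has finitely many distinct rows.*
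- **(R3)** *For all $u\in\Pi^*$ and $y_1,y_2,\ldots\in\Pi^+$, there are $s,t\in\{y_1,y_2,\dots\}^+$ such that $\chi(uy_1y_2\cdots)=\chi(ust^\omega)$.*

*Proof.* For $x,x'\in\Pi^+$, write $x\sim x'$ if, for all $u,t\in\Pi^*$,
$$(ux)^{-1}L=(ux')^{-1}L\qquad\text{and}\qquad\chi(u(xt)^\omega)=\chi(u(x't)^\omega).$$
This is a congruence, thanks to the identity $u(zxt)^\omega=uz(xtz)^\omega$.

Both conditions depend on $u$ only through its residual, so by (R1) finitely many words $u$ suffice. The class of $x\in\Pi^{\geq2}$ is then determined by the following data for each of these $u$: the residual $(ux)^{-1}L$, the row of $x$ in $f_u$, and the values $\chi(u(xt)^\omega)$ for $|t|\leq1$. By (R1) and (R2), the congruence has finite index. Its classes are therefore regular.

By Ramsey's theorem, $\Pi^\omega$ is covered by the sets $PQ^\omega$ where $P,Q$ are classes with $PQ\subseteq P$ and $QQ\subseteq Q$. Fix such a pair. By the definition of $\sim$, the value $\chi(ut^\omega)$ is the same for all $u\in P$ and $t\in Q$. By (R3), every word $uy_1y_2\cdots$ with $u\in P$ and $y_i\in Q$ has this value too, because $us\in P$ and $t\in Q$.

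Each of these sets $PQ^\omega$ is thus homogeneous, and $L$ is a finite union of them. ∎

**Lemma 9.** *If $f:I\times J\to\{0,1\}$ has infinitely many distinct rows, there are sequences $(x_i)$ in $I$ and $(y_i)$ in $J$ such that $f(x_i,y_i)\neq f(x_j,y_i)$ for all $i<j$.*

*Proof.* Let $I_0\subseteq I$ be an infinite set with pairwise distinct rows. Given $I_i$, choose $y_i$ such that $f(\cdot,y_i)$ is not constant on $I_i$. It is constant on some infinite set $I_{i+1}\subseteq I_i$. Choose $x_i\in I_i$ where it takes the other value. ∎

Condition (R1) comes from a familiar game, used in similar forms in [3, 9].

**Lemma 10.** *If $L$ is narrowly determined over countable games, then it has finitely many residuals.*

*Proof.* Suppose not, and apply Lemma 9 to $(u,w)\mapsto\chi(uw)$ on $\Pi^+\times\Pi^\omega$. After passing to a subsequence, and possibly replacing $L$ by $\overline L$, we have $u_iw_i\in L$ and $u_jw_i\notin L$ for all $i<j$.

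Consider the countable game in which Adam first picks an edge labelled $u_j$. All these edges lead to one vertex of Eve, where she picks an infinite path labelled $w_i$. She wins by taking $i=j$, so she has a narrow winning strategy. This strategy uses finitely many indices $i$, and Adam beats it with a larger $j$, a contradiction. ∎

### 4.2 Narrowly determined languages are $\omega$-regular

In this subsection, $L$ is narrowly determined. The next proof uses the standard self-duality of ultrafilters: a set that meets every member of an ultrafilter is itself a member.

**Lemma 11.** *Let $u\in\Pi^*$, and let $\mathcal U,\mathcal V$ be ultrafilters on $\Pi^{\geq2}$. There are $X\in\mathcal U$ and $Y\in\mathcal V$ such that $u(XY)^\omega$ is homogeneous.*

*Proof.* As $\Pi$ is finite, there are letters $a,b$ with $a\Pi^+\in\mathcal U$ and $b\Pi^+\in\mathcal V$. Put
$$\mathcal X=\{X\in\mathcal U\mid X\subseteq a\Pi^+\},\qquad\mathcal Y=\{Y\in\mathcal V\mid Y\subseteq b\Pi^+\},$$
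and let $G=G(u,\mathcal X,\mathcal Y)$. We claim that Eve wins $G$ for the objective $L$ or for the objective $\overline L$.

Suppose that she does not win for $L$. By determinacy, Adam has a strategy $\tau$ all of whose plays are labelled in $\overline L$. Let $h$ be a finite path from the initial vertex to $p$ that is consistent with $\tau$. Let $R(h)\subseteq a\Pi^+$ be the set of words that $\tau$ picks after $h$, as Eve's offer ranges over $\mathcal X$.

The set $R(h)$ meets every member of $\mathcal X$. Hence $a\Pi^+\setminus R(h)\notin\mathcal X$, and so $R(h)\in\mathcal X$. If $h$ ends in $q$, the same definition gives $R(h)\in\mathcal Y$.

Eve now plays as follows. She maintains an auxiliary path $h$, consistent with $\tau$, in which the same words have been picked as in the actual play. She offers $R(h)$. Any word that Adam picks is the answer of $\tau$ to some offer after $h$, and she extends $h$ by that offer and that answer. The actual play has the same label as a play consistent with $\tau$. So Eve wins for $\overline L$, which proves the claim.

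Both $L$ and $\overline L$ are narrowly determined, and the two players cannot both have a winning strategy. Eve therefore has a narrow winning strategy in $G$ for one of these objectives. Lemma 3, applied to that objective, concludes the proof. ∎

**Lemma 12.** *There is a finite partition of $\Pi^{\geq2}$ such that $u(XY)^\omega$ is homogeneous for all classes $X,Y$ and all $u\in\Pi^*$.*

*Proof.* Write $S=\Pi^{\geq2}$ and fix $u$. Call a rectangle $X\times Y\subseteq S\times S$ *good* if $u(XY)^\omega$ is homogeneous.

Suppose that no finite family of good rectangles covers $S\times S$. Then their complements have the finite intersection property, so they all belong to some ultrafilter $\mathcal W$ on $S\times S$. Apply Lemma 11 to the ultrafilters
$$\mathcal U=\{X\mid X\times S\in\mathcal W\},\qquad\mathcal V=\{Y\mid S\times Y\in\mathcal W\}.$$
We obtain a good rectangle $X\times Y=(X\times S)\cap(S\times Y)$ that belongs to $\mathcal W$. Its complement also belongs to $\mathcal W$, a contradiction.

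So there is a finite cover by good rectangles. Goodness depends only on $u^{-1}L$, so by Lemma 10 finitely many covers serve all words $u$. Put two words in the same class if they belong to exactly the same sides of the rectangles in these covers. For each $u$, a product of two classes is then contained in a good rectangle. ∎

**Proposition 13.** *Every narrowly determined language is $\omega$-regular.*

*Proof.* We check the conditions of Lemma 8. Condition (R1) is Lemma 10. Two words in the same class of Lemma 12 have the same row in $f_u$, which gives (R2).

For (R3), colour each pair $1\leq i<j$ by the class of $y_{2i+1}\cdots y_{2j}$. Ramsey's theorem gives indices $i_0<i_1<\cdots$ whose pairs all have the same colour $X$. Set $s=y_1\cdots y_{2i_0}$ and $t=y_{2i_0+1}\cdots y_{2i_1}$. Both $uy_1y_2\cdots$ and $ust^\omega$ belong to the homogeneous set $us(XX)^\omega$. ∎

### 4.3 Countable games suffice for Borel languages

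The games of Lemma 11 are uncountable. For Borel languages, we replace ultrafilters by the Galvin–Prikry theorem [15]. It states that, for every Borel $2$-colouring of the infinite subsets of $\mathbb N$, some infinite set has all its infinite subsets of the same colour.

**Proposition 14.** *If $L$ is Borel and finite-memory determined over countable games, then it is $\omega$-regular.*

*Proof.* Condition (R1) is again Lemma 10.

Suppose that (R2) fails for some $u$, and apply Lemma 9 to $f_u$. Passing to a subsequence, we may assume that all $x_i$ start with the same letter, and likewise all $y_i$. Colour an infinite set $\{n_0<n_1<\cdots\}$ by
$$\chi(u\,x_{n_0}\,y_{n_1}\,x_{n_2}\,y_{n_3}\cdots).$$
This word depends continuously on the set, so the colouring is Borel. Let $H$ be given by the Galvin–Prikry theorem. Replacing $L$ by $\overline L$ if needed, we may assume that the infinite subsets of $H$ have colour $1$.

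Consider the countable set game with prefix $u$ whose families consist of the sets
$$X_n=\{x_i\mid i\in H,\ i>n\},\qquad Y_n=\{y_i\mid i\in H,\ i>n\}.$$
Whenever Adam picks a word, Eve records an index witnessing that it belongs to the offered set, and she uses this index as her next $n$. The recorded indices increase and lie in $H$, so she wins.

She thus has a narrow winning strategy, and Lemma 3 gives $u(X_nY_{n'})^\omega\subseteq L$ for some $n,n'$. For $i<j$ in $H$ above $n$ and $n'$, we get $f_u(x_i,y_i)=f_u(x_j,y_i)$. This contradicts the choice of the sequences.

For (R3), take a path labelled $u$ leading to a vertex with a loop labelled $y_i$ for each $i$. Give all vertices to the player who wins the word $uy_1y_2\cdots$. This player wins the game, and hence wins it with finite memory. The resulting play visits the central vertex twice with the same memory state. Its label therefore has the form $ust^\omega$ with $s,t\in\{y_1,y_2,\dots\}^+$. ∎

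This completes the proof of Theorem 4.

## 5 The size of deterministic parity automata

### 5.1 Finite memory for both players implies determinacy

Theorem 5 does not assume that games with objective $L$ are determined, so we first derive this. We use the subset game of [7, 23].

**Lemma 15.** *Suppose that $\mathrm{mem}(L)$ is finite. For every $w\in L$ and every infinite $H\subseteq\mathbb N$, there are $i<j$ in $H$ such that $w[0,i)\,w[i,j)^\omega\in L$.*

*Proof.* Adam owns vertices $i$ and $i'$ for each $i\in H$, and Eve owns the non-empty subsets of $H$. For $i\in S\subseteq H$, there are edges $i\xrightarrow{\varepsilon}S\xrightarrow{\varepsilon}i'$. If $i^+$ is the successor of $i$ in $H$, there is an edge from $i'$ to $i^+$ labelled $w[i,i^+)$. The game starts with a path labelled $w[0,\min H)$ to the vertex $\min H$.

Eve wins by answering each move $i\to S$ with $S\to i'$, which produces $w$. Fix a winning strategy with finite memory that is not updated on $\varepsilon$-edges. Let $m_i$ be its memory state at $i$, and hence at $i'$, in the play where Adam always picks singletons.

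For some $m$, the set $S=\{i\mid m_i=m\}$ is infinite. Let $i'$ be Eve's choice at $S$ with memory $m$, and take $j\in S$ with $j>i$. Let Adam pick $S$ at the vertex $j$, and singletons elsewhere. Each visit to $j$ has memory $m$ and is followed by a return to $i'$ with memory $m=m_i$. The label of this winning play is $w[0,i)\,w[i,j)^\omega$. ∎

**Lemma 16.** *If $\mathrm{mem}(L)$ and $\mathrm{mem}(\overline L)$ are finite, then $L$ is $\omega$-regular.*

*Proof.* We claim that $w\in L$ if and only if some infinite set $H$ satisfies $w[0,i)\,w[i,j)^\omega\in L$ for all $i<j$ in $H$.

If $w\in L$, Ramsey's theorem gives an infinite $H$ for which these words form a homogeneous set, and Lemma 15 shows that this set lies in $L$. If $w\notin L$, Lemma 15 applied to $\overline L$ excludes every $H$.

So $L$ is the projection of a Borel subset of $\Pi^\omega\times2^{\mathbb N}$, that is, it is analytic. By symmetry $\overline L$ is analytic too, and $L$ is Borel by Suslin's theorem [18]. Games with objective $L$ are then determined [22], and the winner has a finite-memory strategy by assumption. Theorem 4 applies. ∎

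### 5.2 Definition of the deterministic automaton

Let $L$ be $\omega$-regular, with $k=\mathrm{mem}(L)$ and $\ell=\mathrm{mem}(\overline L)$. Let $\mathcal A_0$ be a deterministic parity automaton for $L$, with priorities in $[0,d-1]$ and $d$ even.

**Two completions.** Apply Theorem 2 to $\mathcal A_0$ and $k$, and call the result $\mathcal B_0$. For each state and letter, keep one transition lifting that of $\mathcal A_0$, and restrict to the accessible states. This gives a deterministic automaton $\mathcal A_1$. Its runs have the same priorities as those of $\mathcal A_0$, so it recognises $L$.

Adding $1$ to the priorities of $\mathcal A_1$ gives an automaton for $\overline L$ with priorities in $[0,d+1]$. Apply Theorem 2 to this automaton and $\ell$, subtract $1$ from all priorities, and call the result $\mathcal B_1$. Pruning $\mathcal B_1$ as before gives a deterministic automaton $\mathcal A_2$ for $L$. Its states are triples $(q,m,m')$, they are all accessible, and its priorities lie in $[0,d-1]$.

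When we use a state $(q,m,m')$ of $\mathcal A_2$ in $\mathcal B_0$, it stands for $(q,m)$. Two states of $\mathcal A_2$ are in the same *block* if they have the same $m$, have the same $m'$, and recognise the same residual. There are at most $k\ell$ blocks per residual. Distinct states of a block remain distinct in $\mathcal B_0$.

By construction, the following properties hold.

- **(P1)** Every transition of $\mathcal A_2$ is a transition of both $\mathcal B_0$ and $\mathcal B_1$, and its initial state is initial in both.
- **(P2)** Consider a run of $\mathcal B_\sigma$ from the initial state that reads infinitely many letters, and whose least recurring priority has parity $\sigma$. It reads a word of $L$ if $\sigma=0$, and a word of $\overline L$ if $\sigma=1$.
- **(P3)** For distinct states $p,p'$ of a block and $y\in[-1,d-1]$, the automaton $\mathcal B_{y\bmod2}$ has a transition $p\xrightarrow{\varepsilon:y}p'$ or a transition $p'\xrightarrow{\varepsilon:y+1}p$.

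**Interleaving the orders.** Let $y\in[-1,d-1]$, and let $p,p'$ be in the same block. Write $p\succeq_y p'$ if $\mathcal B_{y\bmod2}$ has a possibly empty path of $\varepsilon$-transitions from $p$ to $p'$ with all priorities in $\{y,y+1\}$. By (P3), this is a total preorder on each block. Its strict part satisfies
$$p\succ_y p'\quad\Longrightarrow\quad p\xrightarrow{\varepsilon:y}p'\ \text{ in }\mathcal B_{y\bmod2},\tag{1}$$
since the other alternative in (P3) would give $p'\succeq_y p$.

In each block, choose a state that is least for the lexicographic combination of $\succeq_{-1},\succeq_0,\dots,\succeq_{d-1}$, in this order. Write $\hat p$ for the chosen state in the block of $p$.

Let the *level* $\lambda(p)$ be the least $y$ such that $p$ and $\hat p$ are not equivalent for $\succeq_y$. For this $y$ we have $p\succ_y\hat p$. If there is no such $y$, set $\lambda(p)=d-1$.

**The automaton $\mathcal D$.** Its states are the chosen states. Its initial state is the one chosen in the block of the initial state of $\mathcal A_2$. For each chosen state $s$ and each transition $s\xrightarrow{a:z}p$ of $\mathcal A_2$, it has the transition
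$$s\xrightarrow{\ a\,:\,\min(z,\lambda(p))\ }\hat p.$$
Thus $\mathcal D$ is deterministic and has at most $\mathrm{res}(L)\,k\ell$ states. The priority $-1$ may occur, and can be removed at the end by adding $2$ to all priorities.

### 5.3 Correctness of the construction

We first show that both completions can simulate $\mathcal D$.

**Lemma 17.** *Let $\sigma\in\{0,1\}$, and let $s\xrightarrow{a:c}s'$ be a transition of $\mathcal D$, with $c\geq0$ if $\sigma=0$. Then $\mathcal B_\sigma$ has a path from $s$ to $s'$ labelled in $a\varepsilon^*$ whose least priority is $c$ or $c-1$. The value $c-1$ occurs only if it has parity $\sigma$.*

*Proof.* Let $s\xrightarrow{a:z}p$ be the transition of $\mathcal A_2$, and put $y=\lambda(p)$. Then $s'=\hat p$ and $c=\min(z,y)$. By (P1), we can start the path with this transition.

If $p=\hat p$, then $y=d-1$ and $c=z$, so we are done. Suppose that $p\neq\hat p$. We distinguish two cases.

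*The level $y$ has parity $\sigma$.* If $p\succ_y\hat p$, we append the transition of priority $y$ given by (1), and the least priority is $c$. Otherwise, $y=d-1$ and $p\succeq_{d-1}\hat p$. We then append a path with priorities in $\{d-1,d\}$, and the least priority is $z=c$.

*The level $y$ has the other parity.* Then $y\geq0$: for $\sigma=1$ because $y$ is even, and for $\sigma=0$ because $y\geq c\geq0$. So $\succeq_{y-1}$ is defined, and $p\succeq_{y-1}\hat p$ by the definition of the level. Since $y-1$ has parity $\sigma$, we can append a non-empty path of $\mathcal B_\sigma$ with priorities in $\{y-1,y\}$.

The least priority is now $\min(z,y)$ or $\min(z,y-1)$. If it differs from $c$, then $c=y$ and it equals $y-1$, which has parity $\sigma$. ∎

**Lemma 18.** *The automaton $\mathcal D$ recognises $L$.*

*Proof.* Let $w\in\Pi^\omega$. Let $e$ be the least recurring priority in the run of $\mathcal D$ on $w$, and let $\sigma$ be its parity. Write $w=uw'$ so that all priorities after $u$ are at least $e$, and let $s$ be the state of $\mathcal D$ after $u$.

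States of a block recognise the same residual in $\mathcal A_2$. By induction on the length of $u$, the state $s$ therefore recognises $u^{-1}L$ in $\mathcal A_2$. Choose a word $v$ leading to $s$ in $\mathcal A_2$. Then $v^{-1}L=u^{-1}L$.

We build a run of $\mathcal B_\sigma$ on $vw'$. It first follows the run of $\mathcal A_2$ on $v$, by (P1). It then simulates the run of $\mathcal D$ on $w'$ from $s$, one transition at a time, by Lemma 17. The lemma applies, since $e\geq0$ when $\sigma=0$.

A transition of priority $e$ becomes a path of least priority $e$, because $e-1$ does not have parity $\sigma$. A transition of larger priority becomes a path of least priority at least $e$. So the least recurring priority of the new run is $e$.

By (P2), we have $vw'\in L$ if $e$ is even, and $vw'\notin L$ if $e$ is odd. The same holds for $w=uw'$, as $u$ and $v$ have the same residual. ∎

*Proof of Theorem 5.* Lemma 16 gives $\omega$-regularity, and Lemma 18 gives the upper bound.

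For the lower bound, take a deterministic parity automaton for $L$ with $n$ states. Each residual is recognised from one of its states, so $\mathrm{res}(L)\leq n$.

Given a game, form its product with the automaton. Let $\varepsilon$-edges keep the state unchanged and carry an odd priority larger than all others. The result is a parity game with the same winner, in which positional strategies suffice [14, 25]. Hence $\mathrm{mem}(L)\leq n$. Adding $1$ to the priorities of the automaton gives $\mathrm{mem}(\overline L)\leq n$ in the same way. ∎

Corollary 6 is the case $\mathrm{res}(L)=\mathrm{mem}(L)=1$. The memory used in the last paragraph is chromatic and is the same for both players, which gives Corollary 7.

### 5.4 Optimality of the product

We use Muller languages with a Zielonka tree of depth two [12, 25], for which the computation can be done directly.

**Proposition 19.** *For all $k,\ell\geq2$, there is a prefix-independent language $L$ with $\mathrm{mem}(L)=k$, $\mathrm{mem}(\overline L)=\ell$ and $\mathrm{size}(L)=k\ell$.*

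*Proof.* Let the letters be the cells of a grid with $k$ rows and $\ell$ columns. A word is in $L$ if it changes row infinitely often or is eventually constant.

Let Eve remember the row of the last letter. In the product game, she wins if there are infinitely many row changes, or if some letter occurs infinitely often and all other letters finitely often. This is a Rabin condition, so she can win positionally whenever she can win [19, 25]. Hence $\mathrm{mem}(L)\leq k$.

For $\overline L$, let the player remember the column of the last letter. The objective is that, for some row, the other rows occur finitely often and there are infinitely many column changes. This is again a Rabin condition, so $\mathrm{mem}(\overline L)\leq\ell$.

Now take a deterministic parity automaton for $L$. For each row $i$, choose a non-empty set $Q_i$ of accessible states that is closed under the letters of row $i$ and strongly connected by them. Let $T_i$ be the set of transitions from $Q_i$ on these letters. A run whose recurring transitions are exactly $T_i$ reads a word outside $L$. So the least priority in $T_i$ is odd.

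If $Q_i$ and $Q_{i'}$ met for some $i\neq i'$, some run would have $T_i\cup T_{i'}$ as its set of recurring transitions. It would reject a word of $L$. The sets $Q_i$ are therefore pairwise disjoint.

For each column $j$, the set $Q_i$ contains a cycle that reads only the letter $(i,j)$, and the least priority on this cycle is even. If two of these cycles met, alternating between them would accept a word outside $L$. Hence $|Q_i|\geq\ell$, and $\mathrm{size}(L)\geq k\ell$.

By Theorem 5, we get $k\ell\leq\mathrm{size}(L)\leq\mathrm{mem}(L)\,\mathrm{mem}(\overline L)\leq k\ell$. All three equalities follow. ∎
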